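\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[A short proof of gap loss of regularity for 2D Euler]{A short proof of the instantaneous gap loss of Sobolev regularity for the 2D Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C\'ordoba, Mart\'inez-Zoroa and O\.za\'nski proved that, for $0<\beta<1$, there are finite energy data for the 2D Euler equations, with vorticity arbitrarily small in $H^\beta(\R^2)$, whose unique global classical solution lies outside $H^{\beta'}$ for all $t>0$ and all $\beta'>\frac{(2-\beta)\beta}{2-\beta^2}$. We give a short and elementary proof of the full theorem. Norm inflation is detected by a single explicit test function. Existence, uniqueness and loss of regularity for the glued solution all follow from one stability estimate in $C^1$.
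\end{abstract}

\maketitle

\section{Introduction}

An ideal incompressible fluid in the plane, with velocity $v$ and pressure $P$, is governed by the Euler equations
\[
\p_t v+(v\cdot\nabla)v+\nabla P=0,\qquad \operatorname{div}v=0 .
\]
We work with the vorticity $\omega=\p_1v_2-\p_2v_1$, which satisfies
\begin{equation}\label{euler}
\p_t\omega+v[\omega]\cdot\nabla\omega=0,\qquad
v[\omega](x)\coloneqq\frac1{2\pi}\int_{\R^2}\frac{(x-y)^\perp}{|x-y|^2}\,\omega(y)\dd y,
\end{equation}
where $x^\perp=(-x_2,x_1)$. Our subject is the failure of \eqref{euler} to propagate $H^\beta$ regularity of $\omega$ when $0<\beta<1$.

Smooth solutions of \eqref{euler} are global, by the work of Wolibner \cite{W} and H\"older \cite{H}, and $H^\beta$ regularity is propagated for $\beta>1$, see \cite{MB}. At the critical exponent $\beta=1$, Bourgain and Li \cite{BL} proved strong ill-posedness. Shorter proofs of their theorem were later found by Elgindi and Jeong \cite{EJ1} and by Jeong and Kim \cite{JK}.

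Below the critical exponent, Jeong \cite{J} found bounded vorticities whose gradient loses integrability continuously in time. C\'ordoba, Mart\'inez-Zoroa and O\.za\'nski \cite{CMO} then showed that the regularity can jump: a vorticity that starts in $H^\beta$ can be outside $H^{\beta'}$ at all positive times, for every
\[
\beta'>\beta_*\coloneqq\frac{(2-\beta)\beta}{2-\beta^2}.
\]
Note that $\beta_*<\beta$. Subsequent results include supercritical norm inflation (Luo \cite{L}) and continuous loss of regularity (Jeong, Mart\'inez-Zoroa and O\.za\'nski \cite{JMO}) in three dimensions, a gap loss for the SQG equation (Chen, Miao and Xie \cite{CMX}), and loss of H\"older regularity of planar velocities (Guo, Xiong and Zhao \cite{GXZ}).

The vorticities in \cite{CMO} are unbounded, so the uniqueness theorem of Yudovich \cite{Y} does not apply to them. Indeed, the recent preprints \cite{C,HQSZ} give examples of nonuniqueness with vorticity in $L^1\cap L^p$, $p<\infty$. Uniqueness is thus a substantial part of the theorem of \cite{CMO}.

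The purpose of this paper is to give a much shorter proof of that theorem, with the same range of exponents and the same uniqueness class. The only result on the Euler equations that we use without proof is global well-posedness for data in $C_c^\infty$.

\subsection{Main results}

Let $B_R$ be the open disc of radius $R$ about the origin. Given $\beta\in(0,1)$, we put $p\coloneqq 2/(1-\beta)>2$ and measure initial data by
\[
\|h\|_X\coloneqq\|h\|_{H^\beta}+\|h\|_{L^1}+\|h\|_{L^p}+\|v[h]\|_{L^2}.
\]
In particular, data with finite $X$ norm have finite energy. We also use the restriction norm
\[
\|h\|_{H^s(B_1)}\coloneqq\inf\{\|F\|_{H^s(\R^2)}\colon F=h\text{ on }B_1\}\le\|h\|_{H^s(\R^2)}.
\]
The first result is \cite[Theorem~1]{CMO}, in a localized form that is convenient for gluing.

\begin{thm}[Norm inflation]\label{thm1}
Let $\beta\in(0,1)$, $\beta'>\beta_*$ and $\epsilon,K,T>0$. There is $\omega_0\in C_c^\infty(B_1)$ with $\|\omega_0\|_X\le\epsilon$ for which the smooth solution of \eqref{euler} satisfies
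\[
\|\omega(t)\|_{H^{\beta'}(B_1)}\ge K\qquad\text{for all }t\in[1/T,T].
\]
\end{thm}

Placing a sequence of such data far from one another gives the main theorem, \cite[Theorem~2]{CMO}.

\begin{thm}[Gap loss of regularity]\label{thm2}
Let $\beta\in(0,1)$ and $\epsilon>0$. There is a finite energy datum $\omega_0\in C^\infty(\R^2)$ with $\|\omega_0\|_{H^\beta}\le\|\omega_0\|_X\le\epsilon$ for which \eqref{euler} has a global classical solution $\omega$. This solution is unique among classical solutions on every interval $[0,T)$, and
\[
\|\omega(t)\|_{H^{\beta'}}=\infty\qquad\text{for all }t>0\text{ and all }\beta'>\frac{(2-\beta)\beta}{2-\beta^2}.
\]
\end{thm}

Classical solutions are understood as in \cite[Definition~3]{CMO}.

\begin{defn}\label{classical}
Let $0<T\le\infty$. A \emph{classical solution} on $[0,T)$ is a function $\omega\in C^1(\R^2\times[0,T))$ that belongs to $L^\infty([0,T);L^1\cap L^q)$ for some $q>2$ and satisfies \eqref{euler} pointwise. Neither $\omega$ nor its derivatives are required to be bounded.
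\end{defn}

\subsection{Ideas of the proof}

We keep the initial data and the growth mechanism of \cite{CMO}. In polar coordinates $(r,\alpha)$, and before rescaling, the datum is
\[
\theta_0=f(r)+N^{-\beta}g(r)\cos(N\alpha).
\]
On the support of $g$ the radial part $f$ induces the velocity $x^\perp/r^2$ of a point vortex, and this velocity winds up the oscillatory part.

In \cite{CMO} the solution is compared with a pseudosolution whose phase depends on the solution itself. That comparison requires an energy estimate for the radial part, a gradient bound for the oscillatory part, a comparison of two flow maps, and a fractional integral estimate that tolerates errors in the phase. We avoid all four by following just one number,
\[
I(\tau)=\int\theta\varphi\dd x,\qquad \varphi=g(r)\cos\big(N(\alpha-\tau/r^2)\big),
\]
where $\theta$ is the solution and $\tau$ is time. The point vortex transports $\varphi$ exactly, so $I'$ involves only the difference between the true velocity and $x^\perp/r^2$. No derivative falls on $\theta$.

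The difference of the velocities is $O(N^{-1-\beta})$, essentially because of the $N$-fold symmetry. To see this we average the Biot--Savart kernel over the symmetry group, which turns $1/(1-\zeta)$ into $1/(1-\zeta^N)$. Symmetrizing the kernel is a known device, see Elgindi and Jeong \cite{EJ2}, and see Park \cite{P} for related estimates when the order of symmetry is large. Here it replaces both the log-Lipschitz estimates and the contour integration of \cite[Section~3]{CMO}. It follows that $I\gec N^{-\beta}$ up to times of order $N^{\beta/2}$. As $\varphi$ oscillates at frequency $N\tau$, this forces $\|\theta\|_{\dot H^s}\gec N^{-\beta}(N\tau)^s$, and the exponent $\beta_*$ comes out of scaling.

For Theorem~\ref{thm2} we add up widely separated pieces, as in \cite{BL,CMO}. We show that a classical solution whose datum agrees on a very large disc with that of a given smooth solution stays close to it in $C^1$. This uses only the size of the kernel and of its gradient at large distances, with no singular integrals or higher order energy estimates. Since the estimate applies to \emph{every} classical solution, it does three jobs. The solutions with finitely many pieces converge, any classical solution must equal their limit, and each piece keeps its large norm. In particular, no separate uniqueness estimate is needed. The idea of proving uniqueness by forcing every solution to be the limit of one sequence of smooth solutions appears in Galeati \cite{G} and in \cite{GXZ}. There it rests on energy estimates, whereas here it rests on spatial separation.

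\subsection{Outline of the paper}

Section~\ref{sec_prel} records elementary facts about the Biot--Savart law and classical solutions. Section~\ref{sec_est} contains the velocity estimate under symmetry and the bound on the test function. Theorem~\ref{thm1} is proved in Section~\ref{sec_growth}, and Theorem~\ref{thm2} in Section~\ref{sec_gluing}.

\section{Notation and preliminaries}\label{sec_prel}

Norms are taken in the space variable, over $\R^2$ unless a domain is shown. The $H^s$ and $\dot H^s$ norms are defined by the Fourier weights $(1+|\xi|^2)^{s/2}$ and $|\xi|^s$, and $L^1\cap L^q$ carries the sum of the two norms. We write $r=|x|$ and $v_r=v\cdot x/r$. The constants implicit in $\lec$ and $\gec$ depend at most on $\beta$ and on the fixed profiles $f,g$. The kernel in \cite{CMO} carries a different positive constant from ours, which only changes the unit of time.

The following bounds are immediate from the formula for $v[h]$:
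\begin{align}
\|v[h]\|_{L^\infty}&\le C_q\|h\|_{L^1\cap L^q} &&\text{if }q>2,\label{speed}\\
\|\nabla^kv[h]\|_{L^\infty}&\lec L\,\|\nabla^kh\|_{L^\infty} &&\text{if }h=0\text{ outside }B_L,\ k=0,1,\label{near}\\
|v[h](x)|+|\nabla v[h](x)|&\lec d^{-1}\|h\|_{L^1} &&\text{if }\operatorname{dist}(x,\supp h)\ge d\ge1.\label{far}
\end{align}
For \eqref{speed} one splits the integral at $|x-y|=1$ and applies H\"older's inequality. In \eqref{near} the derivative is put on $h$, and in \eqref{far} on the kernel.

Let $\omega$ be a classical solution. By continuity and Fatou's lemma, its $L^1\cap L^q$ bound holds at every time. Fix $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$. The field $v[\chi(\cdot/R)\omega]$ and its gradient are continuous in $(x,t)$, and by \eqref{far} they converge locally uniformly as $R\to\infty$. Hence $v[\omega]$ and $\nabla v[\omega]$ are continuous. As $v[\omega]$ is also bounded and divergence free, it generates a flow of area preserving $C^1$ diffeomorphisms, and $\omega$ is constant along trajectories. All Lebesgue norms of $\omega$ are therefore conserved. In particular, whatever the exponent $q$ in Definition~\ref{classical},
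\begin{equation}\label{vmax}
\|\omega(0)\|_{L^1\cap L^p}\le1\quad\Longrightarrow\quad\|v[\omega(t)]\|_{L^\infty}\le V\coloneqq C_p\quad\text{for all }t.
\end{equation}

Finally, we recall the classical global theory (\cite{W,H}, see \cite[Chapters~3 and~4]{MB}). For each $\omega_0\in C_c^\infty(\R^2)$ there is exactly one solution $\omega\in C^\infty(\R^2\times[0,\infty))$ of \eqref{euler} with datum $\omega_0$ whose support stays bounded on bounded time intervals. We call it the \emph{smooth solution}. We say that a function is \emph{$N$-fold symmetric} if it is invariant under rotation by $2\pi/N$ about the origin. By uniqueness, a smooth solution inherits this property from its datum.

\section{Velocity and test function estimates}\label{sec_est}

\subsection{The velocity of an $N$-fold symmetric vorticity}

For large $N$, an $N$-fold symmetric vorticity induces almost the same velocity as its angular average. Up to an exponentially small term, the error depends only on the vorticity at comparable radii.

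\begin{lemma}\label{lem_sym}
Let $N\ge3$, and let $h$ be bounded, compactly supported and $N$-fold symmetric. Put $\Gamma(r)\coloneqq\frac1{2\pi}\int_{B_r}h$. Then, for $r=|x|>0$,
\[
\Big|v[h](x)-\Gamma(r)\frac{x^\perp}{r^2}\Big|\lec\frac rN\sup_{r/2\le|y|\le2r}|h(y)|+2^{-N}r\,\|h\|_{L^\infty}.
\]
\end{lemma}

\begin{proof}
Identify $\R^2$ with $\CC$, so that $x^\perp=ix$. All integrals below are with respect to area. We have the identity of rational functions
\[
\frac1N\sum_{k=1}^{N}\frac1{1-\ee^{2\pi ik/N}\zeta}=\frac1{1-\zeta^N},
\]
as one sees by expanding both sides for $|\zeta|<1$. By the symmetry of $h$, the complex conjugate of $v[h](x)$ is therefore
\[
\frac1{2\pi ix}\int\frac{h(y)}{1-y/x}\dd y=\frac1{2\pi ix}\int\frac{h(y)}{1-(y/x)^N}\dd y .
\]
The conjugate of $\Gamma(r)x^\perp/r^2$ is $\frac1{2\pi ix}\int_{B_r}h$. Subtracting, and substituting $y=x\zeta$, we get
\begin{equation}\label{diff}
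\Big|v[h](x)-\Gamma(r)\frac{x^\perp}{r^2}\Big|\le\frac r{2\pi}\int E(\zeta^N)\,|h(x\zeta)|\dd\zeta,
\end{equation}
where
\[
E(\xi)\coloneqq\Big|\frac1{1-\xi}-\mathbf 1_{\{|\xi|<1\}}\Big|=\frac{\min(1,|\xi|)}{|1-\xi|}.
\]
The map $\zeta\mapsto\xi=\zeta^N$ is $N$-to-one, with Jacobian $N^2|\xi|^{2-2/N}$. Since $N\ge3$,
\[
\int E(\zeta^N)\dd\zeta=\frac1N\int\frac{E(\xi)}{|\xi|^{2-2/N}}\dd\xi\le\frac1N\int\frac{\dd\xi}{|1-\xi|\max(|\xi|,|\xi|^{4/3})}\lec\frac1N .
\]
This bounds the contribution of $\{1/2\le|\zeta|\le2\}$ to \eqref{diff}. On the complement of this annulus $E(\zeta^N)\le2\min(|\zeta|,|\zeta|^{-1})^N$, and the integral of the right-hand side over that complement is $O(2^{-N})$.
\end{proof}

\subsection{A test function carried by the point vortex}

Fix a nonzero $g\in C_c^\infty((1,2))$ with $0\le g\le1$. For an integer $N\ge3$ and $\tau\ge0$ let
\[
\varphi(x,\tau)\coloneqq g(r)\cos\Phi,\qquad\Phi\coloneqq N\Big(\alpha-\frac\tau{r^2}\Big).
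\]
This function is supported in the annulus $\Omega\coloneqq\{1<r<2\}$. Since $x^\perp\cdot\nabla=\p_\alpha$,
\begin{equation}\label{phi}
\p_\tau\varphi+\frac{x^\perp}{r^2}\cdot\nabla\varphi=0,\qquad|\nabla\varphi|\lec N(1+\tau).
\end{equation}

\begin{lemma}\label{lem_test}
For $\tau>0$, $s\in[0,1]$ and $F\in H^s(\R^2)$,
\[
\Big|\int F\varphi(\cdot,\tau)\dd x\Big|\lec(N\tau)^{-s}\|F\|_{\dot H^s}.
\]
\end{lemma}

\begin{proof}
For $s=0$ this is the Cauchy--Schwarz inequality. For $s=1$, let $c$ be the mean of $F$ on $B_2$. Since $\int\varphi\dd x=0$ and $\p_r\Phi=2N\tau/r^3$, an integration by parts in $r$ gives
\[
\int F\varphi\dd x=-\frac1{2N\tau}\int_{-\pi}^\pi\int_1^2\p_r\big(r^4g\,(F-c)\big)\sin\Phi\dd r\dd\alpha,
\]
and the Poincar\'e inequality on $B_2$ yields the claim. For $0<s<1$, write $F=F_0+F_1$, where $F_1$ contains the frequencies $|\xi|\le N\tau$. Apply the two cases just proved, noting that $\|F_0\|_{L^2}$ and $(N\tau)^{-1}\|F_1\|_{\dot H^1}$ are both at most $(N\tau)^{-s}\|F\|_{\dot H^s}$.
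\end{proof}

\section{Initial conditions and growth for smooth solutions}\label{sec_growth}

In this section we prove Theorem~\ref{thm1}. Fix a radial function $f\in C_c^\infty(B_9)$ such that
\[
f=0\ \text{ on }\{1/4\le r\le8\},\qquad\int_{B_1}f\dd x=2\pi,\qquad\int_{\R^2}f\dd x=0,
\]
for instance a positive bump near the origin plus a negative ring. For a large integer $N$, let $\theta(x,\tau)$ be the smooth solution with datum
\[
\theta_0\coloneqq f+N^{-\beta}g(r)\cos(N\alpha).
\]
At all times $\theta$ is $N$-fold symmetric and $\|\theta\|_{L^\infty}\lec1$. Moreover,
\begin{equation}\label{data}
\|\theta_0\|_X\lec1 .
\end{equation}
Indeed, $\|g\cos(N\alpha)\|_{H^\beta}\lec N^\beta$ by interpolation between $L^2$ and $H^1$. Also $\theta_0$ is uniformly bounded, is supported in $B_9$ and has integral zero, so that $|v[\theta_0]|\lec(1+r)^{-2}$.

\subsection{Step 1 -- the velocity on the annulus}

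\begin{lemma}\label{lem_vel}
If $N$ is large, then on $\Omega\times[0,N^{\beta/2}]$
\[
|\theta|\le N^{-\beta}\qquad\text{and}\qquad\Big|v[\theta]-\frac{x^\perp}{r^2}\Big|\lec N^{-1-\beta}.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem_sym} gives $|v_r[\theta]|\lec r/N$ on the whole plane. Up to time $N^{\beta/2}$ the value of $\log r$ along a trajectory thus changes by $O(N^{\beta/2-1})$, which is less than $\log2$ for large $N$. Hence a particle located in $\{1/2\le r\le4\}$ started in $\{1/4\le r\le8\}$, where $f=0$, and so
\[
|\theta|\le N^{-\beta}\qquad\text{on }\{1/2\le r\le4\}.
\]
Let $\Gamma(r,\tau)\coloneqq\frac1{2\pi}\int_{B_r}\theta$. A second application of Lemma~\ref{lem_sym} now gives
\[
\Big|v[\theta]-\Gamma\frac{x^\perp}{r^2}\Big|\lec N^{-1-\beta}+2^{-N}\lec N^{-1-\beta}\qquad\text{on }\Omega.
\]
In particular $|v_r[\theta]|\lec N^{-1-\beta}$ on $\Omega$. For $1<r<2$ we have $\Gamma(r,0)=1$ and, by the divergence theorem,
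\[
|\p_\tau\Gamma|=\frac1{2\pi}\Big|\int_{\p B_r}\theta\,v_r[\theta]\Big|\lec N^{-1-2\beta}.
\]
Therefore $|\Gamma-1|\lec N^{-1-\beta}$ for $\tau\le N^{\beta/2}$, which completes the proof.
\end{proof}

\subsection{Step 2 -- correlation with the test function}

\begin{lemma}\label{lem_corr}
There is $c_0\in(0,1]$ such that, for all large $N$,
\[
I(\tau)\coloneqq\int\theta(x,\tau)\varphi(x,\tau)\dd x\gec N^{-\beta}\qquad\text{for }0\le\tau\le c_0N^{\beta/2}.
\]
\end{lemma}

\begin{proof}
We have $I(0)=\pi N^{-\beta}\int_1^2g^2r\dd r$. By \eqref{euler}, \eqref{phi} and Lemma~\ref{lem_vel},
\[
|I'(\tau)|=\Big|\int_\Omega\theta\,\Big(v[\theta]-\frac{x^\perp}{r^2}\Big)\cdot\nabla\varphi\dd x\Big|\lec N^{-2\beta}(1+\tau).
\]
For $\tau\le c_0N^{\beta/2}$ this gives $|I(\tau)-I(0)|\lec c_0N^{-\beta}$. Hence $I(\tau)\ge I(0)/2$ if $c_0$ is small enough, independently of $N$.
\end{proof}

\subsection{Step 3 -- rescaling and norm inflation}

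\begin{proof}[Proof of Theorem~\ref{thm1}]
It suffices to bound the $H^s(B_1)$ norm from below, where $s\coloneqq\min(\beta',1)>\beta_*$. For $a\in(0,c_0/T]$ let
\[
\omega(x,t)\coloneqq A\,\theta(\lambda x,At),\qquad A\coloneqq aN^{\beta/2},\qquad\lambda\coloneqq N^{\frac\beta{2-2\beta}},
\]
so that $A\lambda^{\beta-1}=a$. This is a smooth solution of \eqref{euler}. We take $N$ so large that $\lambda\ge9$, and then $\omega(0)\in C_c^\infty(B_1)$. Replacing $h$ by $h(\lambda\,\cdot)$ multiplies each of the four terms of $\|h\|_X$ by at most $\lambda^{\beta-1}$. So \eqref{data} gives $\|\omega(0)\|_X\lec a$, and we fix $a$, independently of $N$, so that $\|\omega(0)\|_X\le\epsilon$.

Let $t\in[1/T,T]$, so that $\tau\coloneqq At\le c_0N^{\beta/2}$. If $F\in H^s(\R^2)$ equals $\omega(t)$ on $B_1$, then $A^{-1}F(\cdot/\lambda)$ equals $\theta(\tau)$ on $\Omega$. Lemmas~\ref{lem_corr} and~\ref{lem_test} give
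\[
N^{-\beta}\lec\int A^{-1}F(x/\lambda)\,\varphi(x,\tau)\dd x\lec(NAt)^{-s}A^{-1}\lambda^{1-s}\|F\|_{\dot H^s}.
\]
Taking the infimum over $F$, we obtain
\[
\|\omega(t)\|_{H^s(B_1)}\gec a\,(\lambda N)^{s-\beta}(At)^s\ge a^{1+s}\,T^{-s}N^\kappa,
\]
where
\[
\kappa=\frac{(2-\beta)(s-\beta)}{2-2\beta}+\frac{\beta s}2=\frac{(2-\beta^2)s-(2-\beta)\beta}{2-2\beta}.
\]
The condition $s>\beta_*$ says exactly that $\kappa>0$, so the theorem follows on taking $N$ large.
\end{proof}

\section{Gluing: existence, uniqueness and loss of regularity}\label{sec_gluing}

In this section we prove Theorem~\ref{thm2}. The one estimate we need says that distant vorticity has little effect on a smooth solution, however large its amplitude and gradient may be.

\begin{lemma}\label{lem_far}
Let $\eta$ be a smooth solution and let $T,\delta>0$. Then every sufficiently large $R$ has the following property. If $\omega$ is a classical solution with
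\[
\|\omega(0)\|_{L^1\cap L^p}\le1\qquad\text{and}\qquad\omega(0)=\eta(0)\ \text{ on }B_{2R},
\]
then $\|\omega(t)-\eta(t)\|_{C^1(B_R)}\le\delta$ for all $t\le T$ in the interval of existence of $\omega$.
\end{lemma}

\begin{proof}
In this proof $t\le T$, and $C$ denotes constants that depend only on $\eta$, $T$ and $p$. Choose $\ell\ge1$ with $\supp\eta(0)\subset B_\ell$, put $L\coloneqq\ell+VT$, and let $R\ge4L$. Then $\eta(0)=\mathbf 1_{B_{2R}}\omega(0)$, so by \eqref{vmax} both solutions move with speed at most $V$. Consequently $\eta(t)$ is supported in $B_L$, and $\omega(t)$ vanishes on $\{L\le r\le3R/2\}$. We may thus write
\[
\omega=\eta+W+\omega_{far},\qquad W\coloneqq\mathbf 1_{B_R}\omega-\eta,
\]
where $W$ is $C^1$ and supported in $B_L$, while $\omega_{far}$ vanishes on $B_R$ and $\|\omega_{far}\|_{L^1}\le1$. Subtracting the transport equations for $\mathbf 1_{B_R}\omega$ and $\eta$, we find
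\begin{equation}\label{eqW}
\p_tW+v[\omega]\cdot\nabla W=-w\cdot\nabla\eta,\qquad W(0)=0,
\end{equation}
where $w\coloneqq v[\omega]-v[\eta]=v[W]+v[\omega_{far}]$. The function $m(t)\coloneqq\|W(t)\|_{C^1}$ is continuous, and by \eqref{near} and \eqref{far}
\begin{equation}\label{estw}
\|w(t)\|_{C^1(B_{2L})}\le C\big(m(t)+R^{-1}\big).
\end{equation}

Suppose that $m\le1$ on $[0,t]$. Then $|\nabla v[\omega]|\le C$ on $B_{2L}\times[0,t]$. For $x\in B_L$ and $\sigma\in[0,t]$, let $Y_\sigma(x)$ be the position at time $\sigma$ of the trajectory of $v[\omega]$ that is at $x$ at time $t$. This trajectory stays in $B_{2L}$, so $|\nabla Y_\sigma(x)|\le C$. By \eqref{eqW},
\[
W(x,t)=-\int_0^t(w\cdot\nabla\eta)(Y_\sigma(x),\sigma)\dd\sigma .
\]
Estimating this expression and its gradient by \eqref{estw}, we get
\[
m(t)\le C\int_0^t\big(m(\sigma)+R^{-1}\big)\dd\sigma .
\]
By Gronwall's inequality, $m\le C/R$ for as long as $m\le1$. If $R$ is so large that $C/R<\min(1,\delta)$, then by continuity $m$ never reaches $1$, and $m\le\delta$ throughout.
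\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We may assume that $\epsilon\le1$. Let $s_j\in(\beta_*,1]$ decrease to $\beta_*$. For $j\ge1$, Theorem~\ref{thm1} provides a smooth solution $\omega_j$ with $\omega_j(0)\in C_c^\infty(B_1)$ and
\begin{equation}\label{pieces}
\|\omega_j(0)\|_X\le2^{-j}\epsilon,\qquad\|\omega_j(t)\|_{H^{s_j}(B_1)}\ge j\quad\text{for }t\in[1/j,j].
\end{equation}
Let $\rho_j\ge2$ be a radius given by Lemma~\ref{lem_far} for $\eta=\omega_j$, $T=j$ and $\delta=1$.

We choose centres $z_J\in\R^2$ and radii $R_J$ by induction on $J\ge1$. First take $z_J$ so far from the origin that
\begin{equation}\label{centres}
|z_J|\ge2R_j+1\quad\text{and}\quad|z_J-z_j|\ge2\max(\rho_j,\rho_J)+1\qquad\text{for all }j<J.
\end{equation}
Next let $\omega^J$ be the smooth solution with datum $\sum_{j\le J}\omega_j(\cdot-z_j,0)$. Finally let $R_J\ge J$ be a radius given by Lemma~\ref{lem_far} for $\eta=\omega^J$, $T=J$ and $\delta=1/J$. We define
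\[
\omega_0\coloneqq\sum_{j\ge1}\omega_j(\cdot-z_j,0).
\]
The sum is locally finite, so $\omega_0\in C^\infty(\R^2)$. By \eqref{pieces}, $\omega_0$ and all the partial sums have $X$ norm at most $\epsilon\le1$.

By the first condition in \eqref{centres}, the pieces with $j>J$ vanish on $B_{2R_J}$. Hence every classical solution $\widetilde\omega$ whose datum is either $\omega_0$ or $\omega^{J'}(0)$ with $J'\ge J$ satisfies
\begin{equation}\label{key}
\|\widetilde\omega(t)-\omega^J(t)\|_{C^1(B_J)}\le1/J
\end{equation}
for all $t\le J$ in its interval of existence.

\medskip\noindent\emph{Existence.}
Taking $\widetilde\omega=\omega^{J'}$ in \eqref{key}, we see that $\omega^J$ and $\nabla\omega^J$ converge, locally uniformly on $\R^2\times[0,\infty)$, to a function $\omega$ and its gradient. We have $\omega(0)=\omega_0$, and $\|\omega(t)\|_{L^1\cap L^p}\le1$ by Fatou's lemma. For every $L\ge2$, \eqref{near} and \eqref{far} give
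\[
\|v[\omega^J]-v[\omega]\|_{L^\infty(B_{L/2})}\lec L\,\|\omega^J-\omega\|_{L^\infty(B_L)}+L^{-1}.
\]
Letting $J\to\infty$ and then $L\to\infty$ shows that $v[\omega^J]\to v[\omega]$ locally uniformly in space and time. So $\p_t\omega^J=-v[\omega^J]\cdot\nabla\omega^J$ converges locally uniformly to $-v[\omega]\cdot\nabla\omega$, and $\omega$ is a global classical solution.

\medskip\noindent\emph{Uniqueness.}
By \eqref{key}, any classical solution with datum $\omega_0$ is the pointwise limit of $\omega^J$ on its interval of existence. It therefore coincides with $\omega$ there.

\medskip\noindent\emph{Loss of regularity.}
By the second condition in \eqref{centres}, the datum of the classical solution $\omega(\cdot+z_j,t)$ equals $\omega_j(0)$ on $B_{2\rho_j}$. By the choice of $\rho_j$, the difference $h_j\coloneqq\omega(\cdot+z_j,t)-\omega_j(t)$ satisfies $\|h_j\|_{C^1(B_2)}\le1$ for $t\le j$. With the cutoff $\chi$ of Section~\ref{sec_prel},
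\[
\|h_j\|_{H^{s_j}(B_1)}\le\|\chi h_j\|_{H^1}\le C,
\]
where $C$ depends only on $\chi$. Now fix $t>0$ and $\beta'>\beta_*$. For all large $j$ we have $t\in[1/j,j]$ and $s_j\le\beta'$, so \eqref{pieces} yields
\[
\|\omega(t)\|_{H^{\beta'}}\ge\|\omega(\cdot+z_j,t)\|_{H^{s_j}(B_1)}\ge j-C .
\]
Letting $j\to\infty$ gives $\|\omega(t)\|_{H^{\beta'}}=\infty$.
\end{proof}

\end{document}
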